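\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\def\<{\langle}\def\>{\rangle}

\title{Type, energy and self-intersections of\\ Hamiltonian stationary Lagrangian tori in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'elein and Romon proved that Hamiltonian stationary Lagrangian tori in $\C^2$ are of finite type and fall into linear families indexed by lattices. We show that the largest type occurring with Willmore energy at most $E$ is $\exp((\log 2+o(1))\log E/\log\log E)$. Products of circles aside, the number of families of energy at most $E$ is asymptotic to $E^3/(256\pi^5\zeta(3))$. We parametrize all but $O(E^{7/3+\varepsilon})$ of them by integer triangles, and prove that these families contain no embedded torus.
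\end{abstract}

\section{Introduction}

An oriented Lagrangian surface in $\C^2$ carries a circle-valued function $\beta$, its Lagrangian angle, defined by $dz^1\wedge dz^2=e^{i\beta}dA$. The surface is \emph{Hamiltonian stationary} if its area is critical under Hamiltonian deformations, which amounts to $\Delta\beta=0$ \cite{O}. We write $H$ for half the trace of the second fundamental form, so that the Willmore energy is
\[
W=\int |H|^2\,dA=\frac14\int|\nabla\beta|^2\,dA .
\]

The simplest Hamiltonian stationary tori are the products of two circles. Castro and Urbano \cite{CU} found others, and H\'elein and Romon \cite{HR1,HR2} then described all of them. Every such torus is of finite type, and is a sum of finitely many multiply covered products of circles. We call the number $N$ of summands the \emph{rank}. It measures the type exactly: McIntosh and Romon \cite{MR} showed that the minimal polynomial Killing field has degree $2N$ in their spectral parameter. The spectral curves, and the moduli space for a given lattice and Maslov class, are described in \cite{MR,LR}. Chen and Ma \cite{CM} proved compactness under bounds on area and energy.

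The classification leaves three questions open. The first is how the type is related to the energy, a problem stressed in \cite{MR}; the quaternionic Pl\"ucker inequality \cite{FLPP} gives a bound of order $\sqrt W$. The second is how many families of tori there are, since the classification depends on lattice points of a circle which need not exist. The third is which tori are embedded. By analogy with the theorems of Brendle \cite{Br} on minimal tori in $S^3$ and of Luo, Ma and Yin \cite{LMY} on minimal Lagrangian tori in $\mathbb{CP}^2$, one expects only the products of circles to be. We answer the first two questions asymptotically, and the third for almost all families.
\begin{itemize}
\item If $\tau$ is the divisor function, then $N+1\le 3\max\{\tau(d):d\le W/2\pi^2\}$. The largest rank of an immersed torus with $W\le E$ is $\exp((\log2+o(1))\log E/\log\log E)$ (Theorem~\ref{thm:type}).
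\item The number of families of non-product tori with $W\le E$ is asymptotic to $E^3/(256\pi^5\zeta(3))$, and all but $O(E^{7/3+\varepsilon})$ of them have rank two (Theorem~\ref{thm:count}).
\item No torus of rank two is embedded (Theorem~\ref{thm:two}). With no assumption on the rank, an embedded torus is a product of circles if $W<10\pi^2$ (Corollary~\ref{cor}), or if $|\nabla|H||\le\varepsilon_0|H|^2$ for an absolute constant $\varepsilon_0$ (Theorem~\ref{thm:pinch}).
\end{itemize}
We do not prove that every embedded torus is a product. This remains open in rank at least three.

The first two results rest on a dictionary between these tori and sets of points on a circle with integer mutual distances. The size of such sets was studied by Bat-Ochir \cite{BO} and by Greenfeld, Iliopoulou and Peluse \cite{GIP}. The bound in \cite{GIP} has the same shape as ours, with an unspecified constant in place of $\log 2$.

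Section 2 recalls the classification and sets up the dictionary. Section 3 compares type and energy, section 4 counts the families, and section 5 deals with self-intersections.

\section{Frequencies and integer distances}

\subsection{The tori of H\'elein and Romon}

Let $\sigma(a^1,a^2)=(-\bar a^2,\bar a^1)$. This map of $\C^2$ is antilinear, and $\sigma^2=-1$. A map $X$ of the variable $z=x+iy$ is weakly conformal and Lagrangian with angle $\beta$ if and only if
\begin{equation}\label{eq}
X_y=e^{i\beta}\sigma X_x .
\end{equation}
Differentiating gives $\Delta X=i(\beta_xX_x+\beta_yX_y)$. By a \emph{torus} we mean a non-constant doubly periodic solution $X:\C\to\C^2$ with $\beta$ harmonic. We denote by $\Gamma$ the lattice of \emph{all} its periods, and by $\Gamma^*$ the dual lattice. The torus is \emph{embedded} if it induces an embedding of $\C/\Gamma$.

Since $X$ is not harmonic, $\beta$ is not constant. After a translation of $z$ we thus have $\beta=2\pi\<\beta_0,z\>$ with $0\ne\beta_0\in\Gamma^*$. Put $\gamma_0=\beta_0/2$ and
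\[
S=\{\gamma\in\gamma_0+\Gamma^*:|\gamma|=|\gamma_0|\}=\{\pm\gamma_0,\pm\gamma_1,\dots,\pm\gamma_r\},
\]
where $\gamma_j=\gamma_0e^{2i\psi_j}$ and $0=\psi_0<\psi_1<\dots<\psi_r<\pi/2$. Rotate $z$ so that $\beta_0>0$, and expand $X=\sum X_ke^{2\pi i\<k,z\>}$ over $k=k_1+ik_2\in\Gamma^*$. Equation (\ref{eq}) becomes
\[
k_2X_{\beta_0-k}=k_1\sigma X_k,\qquad(\beta_0-k_1)X_{\beta_0-k}=k_2\sigma X_k .
\]
This system has non-zero solutions exactly when $k-\gamma_0\in S$. Solving it gives the classification of \cite[\S3.2]{HR1} in the form
\begin{equation}\label{HR}
X=X_0+e^{i\beta/2}\sum_{j=1}^r(\sin\psi_j+\cos\psi_j\,\sigma)\bigl(e^{2\pi i\<\gamma_j,z\>}a_j\bigr),
\end{equation}
with arbitrary $X_0,a_j\in\C^2$. Each non-zero summand covers a product of circles and has constant conformal factor. So $X$ is an immersion whenever one $a_j$ is much larger than the others.

\begin{definition}
The \emph{rank} of the torus $X$ is the number of non-zero $a_j$. A \emph{family} is a pair $(\Gamma,\beta_0)$, taken up to direct and indirect similarities of the $z$-plane, such that the vectors $\gamma_0\pm\gamma_j$, $1\le j\le r$, generate $\Gamma^*$. Its \emph{rank} is $r$. Its members are the tori (\ref{HR}) whose period lattice is exactly $\Gamma$.
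\end{definition}

Every torus belongs to one family. If $X$ has rank one, with $a_j\neq0$, then $\gamma_0\pm\gamma_j$ is an orthogonal basis of $\Gamma^*$, which forces $r=1$. So the products of circles are exactly the members of the families of rank one.

Let $V$ be the covolume of $\Gamma^*$. The energy is constant on each family:
\[
W=\pi^2|\beta_0|^2/V=2\pi^2D,\qquad\text{where }D=2|\gamma_0|^2/V .
\]

\subsection{The associated polygon}

For $0\le j<l\le r$ set
\[
m_{jl}=2\det(\gamma_j,\gamma_l)/V=D\sin(2\psi_l-2\psi_j).
\]
These are the mutual distances of the $r+1$ points $\frac D2e^{4i\psi_j}$, which lie on a circle of diameter $D$.

\begin{lemma}\label{lem:int}
The $m_{jl}$ are positive integers, and each triangle formed by these points has even perimeter. Given $1\le j<l\le r$, put
\[
m_0=m_{jl},\quad m_1=m_{0l},\quad m_2=m_{0j},\qquad \nu_i=\tfrac12(m_0+m_1+m_2)-m_i .
\]
Then the $\nu_i$ are positive integers, so that $m_i\ge2$, and the vectors $\gamma_0\pm\gamma_j$, $\gamma_0\pm\gamma_l$ generate a sublattice of $\Gamma^*$ of index $\gcd(\nu_0,\nu_1,\nu_2)$.
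\end{lemma}
\emph{Proof.} Sums and differences of two elements of $S$ lie in $\Gamma^*$. Hence $m_{jl}=\det(2\gamma_j,\gamma_l-\gamma_j)/V$ is an integer, and for $j<l<n$ the number
\[
m_{jl}+m_{ln}-m_{jn}=2\det(\gamma_l-\gamma_j,\gamma_n-\gamma_l)/V
\]
is even. The $\nu_i$ are positive by the triangle inequality. The sublattice is generated by $f_1=\gamma_j-\gamma_0$, $f_2=\gamma_l-\gamma_j$ and $f_3=-\gamma_0-\gamma_l$, and
\begin{equation}\label{dets}
\det(f_1,f_3)=V\nu_0,\qquad\det(f_1,f_2)=V\nu_1,\qquad\det(f_2,f_3)=V\nu_2 .
\end{equation}
This gives the index.\bbox

\section{Type and energy}

\subsection{The sharp growth of the type}

We shall see that the frequencies lie in an imaginary quadratic field. Two frequencies with similar prime factorizations then have a determinant with a large divisor, whereas $m_{jl}\le D$. The idea of exploiting such divisors goes back to Cilleruelo and C\'ordoba \cite{CC}.

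\begin{theorem}\label{thm:type}
A family of rank $r$ and energy $W$ satisfies
\begin{equation}\label{bound}
r+1\le3\max\{\tau(d):1\le d\le W/2\pi^2\}.
\end{equation}
If $N(E)$ is the largest rank of an immersed torus of energy at most $E$, then
\[
\log N(E)\sim\log2\,\frac{\log E}{\log\log E}\qquad(E\to\infty).
\]
\end{theorem}
\emph{Proof.} Since $D\ge m_{01}\ge1$, we may assume $r\ge2$ in (\ref{bound}).

\paragraph{Step 1: a quadratic field.}
The numbers $\lambda_j=\gamma_j/\gamma_0$ have modulus one and lie in $K=\Q+\Q\lambda_1$. We have $\lambda_2=a+b\lambda_1$ with non-zero rationals $a,b$, so $|\lambda_2|=1$ gives $\mathrm{Re}\,\lambda_1\in\Q$. Hence $K$ is an imaginary quadratic field. For $j<l$,
\begin{equation}\label{lam}
\lambda_l/\lambda_j-\lambda_j/\lambda_l=m_{jl}\,\vartheta,\qquad\vartheta=2i/D\in K .
\end{equation}
For each prime $p$ which splits in $K$, choose a prime ideal above it and let $\ord_p$ be its valuation. An element of modulus one has opposite valuations at conjugate prime ideals. It is therefore determined, up to a unit of $K$, by the values of the $\ord_p$.

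Let $e_p=\max_j\ord_p\lambda_j-\min_j\ord_p\lambda_j$. If $e_p>0$, apply (\ref{lam}) to a pair realizing this difference. We get $-e_p=\ord_pm_{jl}+\ord_p\vartheta\ge\ord_p\vartheta$. Applying (\ref{lam}) to an arbitrary pair now gives
\begin{equation}\label{div}
\ord_pm_{jl}\ge e_p-|\ord_p\lambda_j-\ord_p\lambda_l| .
\end{equation}

\paragraph{Step 2: the upper bound.}
Let $M=\prod p^{e_p}$. Suppose first that $M\le D$. The vector $(\ord_p\lambda_j)_p$ takes at most $\prod(e_p+1)=\tau(M)$ values. The field $K$ has at most six units, and no two $\lambda_j$ are equal or opposite. Hence $r+1\le3\tau(M)$.

Suppose now that $M>D$. Multiplying the prime factors of $M$ one at a time, we find a divisor
\[
d=p_1^{e_{p_1}}\cdots p_s^{e_{p_s}}p^f,\qquad0\le f<e_p,\qquad d\le D<dp,
\]
with distinct primes $p_1,\dots,p_s,p$. Split the $e_p+1$ possible values of $\ord_p\lambda_j$ into blocks of at most $e_p-f$ consecutive integers. This takes $\lceil(e_p+1)/(e_p-f)\rceil\le f+2$ blocks. If $\lambda_j\neq\lambda_l$ had the same valuations at $p_1,\dots,p_s$, and valuations at $p$ in the same block, then $dp$ would divide $m_{jl}$ by (\ref{div}). This is impossible, as $0<m_{jl}\le D$. Therefore
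\[
r+1\le(f+2)\prod_{i=1}^s(e_{p_i}+1)\le2\tau(d),
\]
and (\ref{bound}) is proved. The asymptotic upper bound follows from Wigert's theorem \cite[Theorem 317]{HW}: $\log\tau(d)\le(\log2+o(1))\log d/\log\log d$.

\paragraph{Step 3: the lower bound.}
We use the classical construction of integer distances from Gaussian integers (see for instance \cite{AK}). Let $M_s$ be the product of the first $s$ primes congruent to $1$ modulo $4$. Take the lattice $\Z[i]$ and $\beta_0\in\Z[i]$ with $|\beta_0|^2=2M_s$, so that $D=M_s$. There are $2^{s+2}$ Gaussian integers of norm $2M_s$. All have odd real and imaginary parts, so their halves form the set $S$. Taking all $a_j\ne0$ in (\ref{HR}), with one of them dominant, gives an immersed torus of rank $2^{s+1}-1$ and energy at most $2\pi^2M_s$.

By the prime number theorem for progressions, $\log M_s\sim s\log s$. So the largest $s$ with $2\pi^2M_s\le E$ is asymptotic to $\log E/\log\log E$.\bbox

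\subsection{The lowest energies}

\begin{proposition}\label{prop:low}
A family of rank at least two has $W\ge8\pi^2/\sqrt3$, and a family of rank at least three has $W\ge10\pi^2$. Both values are attained.
\end{proposition}
\emph{Proof.} A triangle as in Lemma~\ref{lem:int} has sides at least $2$ and some angle at most $\pi/3$. Hence $D\ge4/\sqrt3$. Equality holds for the rhombic torus of \cite[\S3.3]{HR1}.

If $D<5$, the possible triangles are $(2,2,2)$, $(2,3,3)$, $(2,4,4)$, $(3,3,4)$ and $(4,4,4)$, all acute. Four concyclic points always contain a non-acute triangle, so $r\le2$. The case $s=1$ of Step 3 above has $r=3$ and $D=5$.\bbox

\section{Counting the families}

\subsection{Cyclic quadrilaterals}

A family of rank at least three yields a cyclic quadrilateral with integer sides and diagonals. To count these we use a classical estimate \cite[Lemma 3.5]{VW}: for non-zero integers $c_1,c_2,c_3$, the equation $c_1g^2+c_2g'^2=c_3$ has $O(|c_1c_2c_3T|^\varepsilon)$ solutions in integers $1\le g,g'\le T$. Implied constants in this section may depend on $\varepsilon>0$.

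\begin{lemma}\label{lem:quad}
Up to congruence, there are $O(T^{7/3+\varepsilon})$ convex cyclic quadrilaterals whose sides and diagonals are integers at most $T$.
\end{lemma}
\emph{Proof.} Let $a,b,c,d$ be the consecutive sides and $e,f$ the diagonals, with $e$ separating $a,b$ from $c,d$. Ptolemy's two relations are $ef=ac+bd$ and $e(ab+cd)=f(ad+bc)$. In terms of
\[
(P_1,P_2,P_3)=(a+c,\ b+d,\ |e-f|),\qquad(Q_1,Q_2,Q_3)=(|a-c|,\ |b-d|,\ e+f),
\]
they give
\begin{equation}\label{PQ}
P_1^2+P_2^2+P_3^2=Q_1^2+Q_2^2+Q_3^2,\qquad P_1P_2P_3=Q_1Q_2Q_3 .
\end{equation}
If $e=f$, then $a=c$ or $b=d$, say $a=c$. Then $bd=e^2-a^2$, and the divisor bound leaves $O(T^{2+\varepsilon})$ possibilities.

Let $e\ne f$, so that all $P_i,Q_j$ are positive. No $P_i$ equals a $Q_j$. Otherwise (\ref{PQ}) would force the two triples to agree up to order, whereas $Q_3$ exceeds every $P_i$ by the triangle inequality.

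Working prime by prime, choose a $3\times3$ matrix of positive integers $g_{ij}$ with row products $P_i$ and column products $Q_j$. At the cost of a factor $O(\log^9T)$, we may fix dyadic ranges $G_{ij}\le g_{ij}<2G_{ij}$. Their product $G=\prod G_{ij}$ is at most $4T^3$. The three diagonals $\{(i,i+s)\}$, $s\in\Z/3$, partition the entries, so on one of them the $G_{ij}$ have product at least $G^{1/3}$. The two largest $G_{ij}$ on this diagonal have product at least $G^{2/9}$. Call $g,g'$ the corresponding entries, and fix the other seven in one of at most $G^{7/9}=O(T^{7/3})$ ways.

Each $P_i^2-Q_{i+s}^2$ is $g_{i,i+s}^2$ times a non-zero integer depending only on the entries off the chosen diagonal. The first equation of (\ref{PQ}) therefore reads $c_1g^2+c_2g'^2=c_3$, with fixed non-zero integers $c_i=O(T^2)$. It has $O(T^\varepsilon)$ solutions with $g,g'\le2T$. Finally, the $P_i$ and $Q_j$ determine $(a,\dots,f)$ up to eight choices.\bbox

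\subsection{Families and triangles}

Lemma~\ref{lem:int} can be reversed. Let $\nu=(\nu_0,\nu_1,\nu_2)$ be a triple of positive integers with greatest common divisor one. Consider the triangle with sides $m_0=\nu_1+\nu_2$, $m_1=\nu_0+\nu_2$, $m_2=\nu_0+\nu_1$, and let $D$ be the diameter of its circumcircle. Denote the angles opposite $m_2$ and $m_1$ by $2\psi$ and $\pi-2\psi'$.

Take $1,e^{2i\psi},e^{2i\psi'}$ for $\gamma_0,\gamma_j,\gamma_l$. Then (\ref{dets}) holds with $V=2/D$, so $f_1,f_2,f_3$ generate a lattice $\Gamma^*$ of covolume $2/D$, which contains $\beta_0=2$. We obtain a family $\mathcal F_\nu$ of rank at least two and energy $2\pi^2D$.

A family has at most two representatives with $\beta_0=2$. They are exchanged by complex conjugation, which swaps $\nu_1$ and $\nu_2$. So a family of rank $r$ arises from at most $r(r-1)$ triples. By Lemma~\ref{lem:int}, every family of rank two is an $\mathcal F_\nu$, with $\nu$ unique up to this swap.

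\begin{theorem}\label{thm:count}
As $E\to\infty$, the number of families of rank two and energy at most $E$ is
\[
(1+o(1))\,\frac{E^3}{256\,\pi^5\,\zeta(3)},
\]
and the number of families of rank at least three and energy at most $E$ is $O(E^{7/3+\varepsilon})$.
\end{theorem}
\emph{Proof.} Put $T=E/2\pi^2$. Consider a family of rank at least three with $D\le T$, normalized by $\beta_0=2$. The six distances $m_{jl}$, $0\le j<l\le3$, determine $D$ and $\gamma_1,\gamma_2,\gamma_3$. Let $n$ be their greatest common divisor. By Lemma~\ref{lem:quad}, there are $O((T/n)^{7/3+\varepsilon})$ choices for these distances when $n$ is given.

Since $\det(2\gamma_j,2\gamma_l)=2Vm_{jl}$, the lattice generated by $2\gamma_0,\dots,2\gamma_3$ has index $2n$ in $\Gamma^*$. This leaves at most $\sum_{d|2n}d=O(n^{1+\varepsilon})$ choices for $\Gamma^*$. Summing over $n$ proves the second assertion.

By Theorem~\ref{thm:type}, each such family arises from $O(T^\varepsilon)$ triples $\nu$. There are also only $O(T^2)$ triples with $\nu_1=\nu_2$ and $D\le T$. Up to $o(T^3)$, the number of families of rank two is thus half the number of primitive triples with $D\le T$.

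Real triangles are parametrized by $(m_0,m_1,m_2)=D\,(\sin\alpha,\sin\alpha',\sin(\alpha+\alpha'))$, where $\alpha,\alpha'>0$ and $\alpha+\alpha'<\pi$. Those with $D\le T$ fill the volume
\[
\int_0^TD^2\,dD\iint\sin\alpha\,\sin\alpha'\,\sin(\alpha+\alpha')\,d\alpha\,d\alpha'=\frac{T^3}{3}\cdot\frac{3\pi}8 .
\]
The map $\nu\mapsto m$ has determinant $2$. So $\nu$ ranges over the $T$-dilate of a fixed bounded semialgebraic set of volume $\pi/16$. This dilate contains $(1+o(1))\pi T^3/(16\zeta(3))$ primitive integer points, which proves the first assertion.\bbox

\section{Self-intersections}

\subsection{Tori of rank two}

The tori of rank two include those of Castro and Urbano (see \cite[\S3.3]{HR1}), but most have no continuous symmetry. The double points of a generic Lagrangian immersion of a torus have signed count zero, so they cannot be detected by a global degree. We find them instead where an explicit arc in $\R^3$ crosses a family of parallel planes.

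\begin{theorem}\label{thm:two}
No torus of rank two is embedded.
\end{theorem}
\emph{Proof.} Suppose that $X$ is embedded and has rank two. Relabel its non-zero coefficients as $a_1,a_2$, with $\psi_1<\psi_2$, and use the notation $m_i,\nu_i$ of Lemma~\ref{lem:int}. Thus
\begin{equation}\label{mi}
m_0=D\sin(2\psi_2-2\psi_1),\qquad m_1=D\sin2\psi_2,\qquad m_2=D\sin2\psi_1 .
\end{equation}
Since $\Gamma$ is the full period lattice, $\gcd(\nu_0,\nu_1,\nu_2)=1$.

\paragraph{Step 1: reduction to a scalar equation.}
For $\theta=(A,B_1,B_2)\in\R^3$ let
\[
v_j(\theta)=\sin\psi_j\sin(A+B_j)+i\cos\psi_j\sin(A-B_j).
\]
For $h\in\C$ let $\theta_h=\pi(\<\gamma_0,h\>,\<\gamma_1,h\>,\<\gamma_2,h\>)$. Write $[s+it]=s+t\sigma$ for real $s,t$, so that $[ww']=[w][w']$. With $\varphi_j=2\pi\<\gamma_j,z\>$, formula (\ref{HR}) gives
\begin{equation}\label{chord}
X(z+\tfrac h2)-X(z-\tfrac h2)=2ie^{i\beta(z)/2}\sum_{j=1}^2[v_j(\theta_h)]\bigl(e^{i\varphi_j}a_j\bigr).
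\end{equation}
Write $a_2=\mu a_1+\mu'\sigma a_1$ with $\mu,\mu'\in\C$, and set $c=|\mu|+i|\mu'|\ne0$. If $b=e^{i\varphi_1}a_1$, then
\[
e^{i\varphi_2}a_2=\mu e^{i(\varphi_2-\varphi_1)}b+\mu'e^{i(\varphi_2+\varphi_1)}\sigma b .
\]
The map $z\mapsto(\varphi_1,\varphi_2)$ is onto $\R^2$. So for each $c'\in\{\pm c,\pm\bar c\}$ there is a $z$ with $e^{i\varphi_2}a_2=-[c']b$. Let $Z\subset\R^3$ be the set where $v_1=c'v_2$ for one of these $c'$. Whenever $\theta_h\in Z$, the chord (\ref{chord}) vanishes for some $z$.

Let $\Lambda$ be the lattice generated by $\pi\Z^3$ and $\frac\pi2(1,1,1)$. Translation by $\pi\Z^3$ changes at most the signs of the $v_j$, and translation by $\frac\pi2(1,1,1)$ replaces $v_j$ by $-\bar v_j$. So $Z$ is $\Lambda$-invariant. Moreover $h\in\Gamma$ implies $\theta_h\in\Lambda$. As $m_0\gamma_0-m_1\gamma_1+m_2\gamma_2=0$, the points $\theta_h$ fill the kernel of
\[
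\ell(\theta)=(m_0A-m_1B_1+m_2B_2)/\pi .
\]
The group $\ell(\Lambda)$ is generated by $m_0,m_1,m_2$ and $\nu_1$, hence equals $\Z$. It is therefore enough to find
\begin{equation}\label{goal}
\theta\in Z\setminus\Lambda\qquad\text{with}\qquad\ell(\theta)\in\Z .
\end{equation}
Indeed, a $\Lambda$-translate of such a point is some $\theta_h\in Z$ with $h\notin\Gamma$, and this contradicts injectivity.

\paragraph{Step 2: an arc in $Z$.}
Put $w_1=1$ and $w_2=\sin2\psi_1/(c\sin2\psi_2)$, and define
\[
\xi_j(t)=\mathrm{Im}\bigl(w_je^{i(t-\psi_j)}\bigr),\qquad\eta_j(t)=\mathrm{Im}\bigl(w_je^{i(t+\psi_j)}\bigr).
\]
These functions satisfy
\begin{gather}
\sin\psi_j(\xi_j+\eta_j)+i\cos\psi_j(\xi_j-\eta_j)=-iw_je^{it}\sin2\psi_j,\label{id1}\\
\eta_j=\xi_j\cos2\psi_j+\dot\xi_j\sin2\psi_j,\qquad\xi_j=\eta_j\cos2\psi_j-\dot\eta_j\sin2\psi_j.\label{id2}
\end{gather}
They lie in the span of $\cos t$ and $\sin t$. Any two linearly independent functions in this span, such as $\xi_1$ and $\eta_1$, have simple, strictly interlacing zeros.

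We may assume that $\xi_1,\xi_2$ are independent, that $\eta_1,\eta_2$ are independent, and that each of $\xi_1\pm\xi_2$ is independent of each of $\eta_1\pm\eta_2$. Indeed, each condition fails only on the zero set of a non-zero real polynomial in $(\mathrm{Re}\,w_2,\mathrm{Im}\,w_2)$; for the last four conditions, evaluate at $w_2=0$. They can thus be achieved by a small change of $a_2$, which leaves $X$ embedded.

It follows that
\[
f=\xi_1^2-\xi_2^2\qquad\text{and}\qquad g=\eta_2^2-\eta_1^2
\]
have simple zeros and no common zero. Choose a closed interval $I$, bounded by consecutive zeros of $fg$, in whose interior $fg>0$. Define a continuous function $A:I\to[0,\pi/2]$ by $f\cos^2A=g\sin^2A$. Then
\[
R=(\xi_j^2\cos^2A+\eta_j^2\sin^2A)^{1/2}
\]
does not depend on $j$. It is positive in the interior of $I$, because $\xi_1,\eta_1$ have no common zero. It is positive at an endpoint as well, since there either $A=0$ and $\xi_1=\pm\xi_2\ne0$, or $A=\pi/2$ and $\eta_1=\pm\eta_2\ne0$. We can therefore choose continuous functions $B_j$ on $I$ with
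\[
e^{iB_j}=(\xi_j\cos A+i\eta_j\sin A)/R .
\]
Then $\sin(A\pm B_j)=(\xi_j\pm\eta_j)\sin A\cos A/R$. By (\ref{id1}), the arc $\theta(t)=(A,B_1,B_2)$ satisfies $v_1=cv_2$, so it lies in $Z$. Its endpoints belong to $\Lambda$. Its interior points do not, because $0<A<\pi/2$ there.

Thus $L(t)=\ell(\theta(t))$ is an integer at both ends of $I$. We shall show that it also takes an integer value in the interior, which gives (\ref{goal}).

\paragraph{Step 3: the increment of $L$.}
Assume that $f,g>0$ inside $I$; in the other case, exchange the indices $1$ and $2$ in this step. Then $\xi_1$ and $\eta_2$, and hence $\cos B_1$ and $\sin B_2$, do not vanish inside $I$. There are three cases.

If both ends are zeros of $f$, then $A=0$ and $e^{iB_j}=\operatorname{sign}\xi_j$ there. The sign of $\xi_1$ is constant on $I$. By interlacing, $\xi_2/\xi_1$ is $1$ at one end and $-1$ at the other. So $B_1$ has increment $0$, $B_2$ has increment $\pm\pi$, and $L$ has increment $\pm m_2$. Since $m_2\ge2$, we are done.

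If both ends are zeros of $g$, then $A=\pi/2$ and $e^{iB_j}=i\operatorname{sign}\eta_j$ there. In the same way $B_2$ has increment $0$, $B_1$ has increment $\pm\pi$, and $L$ has increment $\pm m_1$. We are done again.

In the remaining case, one end $t_0$ is a zero of $f$ and the other end $t_1$ is a zero of $g$. Each of $A,B_1,B_2$ then has increment $\pm\pi/2$, so the strict triangle inequality gives
\begin{equation}\label{nonzero}
L(t_1)-L(t_0)=\tfrac12(\pm m_0\pm m_1\pm m_2)\ne0 .
\end{equation}
This increment may be $\pm1$, so a further argument is needed.

\paragraph{Step 4: behaviour at the two ends.}
By (\ref{mi}) we have
\[
m_0=m_1\cos2\psi_1-m_2\cos2\psi_2,\qquad C:=m_1\sin2\psi_1=m_2\sin2\psi_2>0 .
\]
Near $t_0$ we have $\tan B_j=(\eta_j/\xi_j)\tan A$. Using (\ref{id2}) and $\xi_1^2(t_0)=\xi_2^2(t_0)$, we find
\[
\lim_{t\to t_0}\frac{\pi(L(t)-L(t_0))}{A(t)}=m_0-m_1\frac{\eta_1}{\xi_1}+m_2\frac{\eta_2}{\xi_2}
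=C\Bigl(\frac{\dot\xi_2}{\xi_2}-\frac{\dot\xi_1}{\xi_1}\Bigr)=-\frac{C\dot f(t_0)}{2\xi_1^2(t_0)} .
\]
Near $t_1$ we have $\cot B_j=(\xi_j/\eta_j)\cot A$, and likewise
\[
\lim_{t\to t_1}\frac{\pi(L(t)-L(t_1))}{\pi/2-A(t)}=-m_0+m_1\frac{\xi_1}{\eta_1}-m_2\frac{\xi_2}{\eta_2}
=C\Bigl(\frac{\dot\eta_2}{\eta_2}-\frac{\dot\eta_1}{\eta_1}\Bigr)=\frac{C\dot g(t_1)}{2\eta_1^2(t_1)} .
\]
The functions $f$ and $g$ have the same sign inside $I$ and have simple zeros at opposite ends. So $\dot f(t_0)$ and $\dot g(t_1)$ have opposite signs, and the two limits are non-zero with the same sign.

If $L$ took no integer value inside $I$, it would stay in an interval $(n,n+1)$ there. By (\ref{nonzero}), it would tend to $n$ from above at one end and to $n+1$ from below at the other. This contradicts the equality of signs.\bbox

Together with Proposition~\ref{prop:low} and Theorem~\ref{thm:count}, this gives the following.

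\begin{corollary}\label{cor}
An embedded torus with $W<10\pi^2$ is a product of circles. Among the families of non-product tori of energy at most $E$, the proportion containing an embedded torus is $O(E^{-2/3+\varepsilon})$.
\end{corollary}

\subsection{Slowly varying mean curvature}

Every family contains immersed tori on which $|\nabla|H||/|H|^2$ is arbitrarily small: let one $a_j$ dominate in (\ref{HR}). For embedded tori there is a gap, uniform in the rank and the energy. The proof finds a double point as a critical point of a symplectic area, in the spirit of Weinstein \cite{We}.

\begin{theorem}\label{thm:pinch}
There is an absolute constant $\varepsilon_0>0$ such that every embedded torus satisfying $|\nabla|H||\le\varepsilon_0|H|^2$ everywhere is a product of circles.
\end{theorem}
\emph{Proof.} Scale $z$ so that $\beta=x$, and put $e^u=|X_x|$. Then $|H|=e^{-u}/2$, and the hypothesis reads $|du|\le\varepsilon_0/2$ in the flat metric. Below, $o(1)$ denotes quantities tending to zero with $\varepsilon_0$, uniformly over all tori and all points.

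\paragraph{Step 1: local models.}
For $q\in\C$, consider the map
\[
z\longmapsto e^{-u(q)-i\beta(q)/2}\bigl(X(q+z)-X(q)\bigr).
\]
It solves (\ref{eq}) with $\beta=x$, hence $\Delta X=iX_x$, and its gradient is locally uniformly bounded. Any sequence of such maps with $\varepsilon_0\to0$ therefore has a subsequence converging smoothly on compact sets to an isometric Lagrangian immersion $X^\infty$ of the flat plane, with angle $x$.

Write $X^\infty_{ab}=i\sum_cC_{abc}X^\infty_c$. The tensor $C$ is real and totally symmetric, and $\sum_aC_{aac}=\partial_c\beta$ is constant. The integrability conditions say that $\partial_dC_{abc}$ is totally symmetric and that the matrices $(C_{1bc})$ and $(C_{2bc})$ commute. By the first condition, the $C_{abc}$ are harmonic. By the second, $C$ is diagonal in some orthonormal basis at each point, so $|C|=|d\beta|=1$. Hence $C$ is constant.

Thus $X^\infty$ is a product of two unit speed circles of curvatures $\kappa_1\ge\kappa_2\ge0$, with $\kappa_1^2+\kappa_2^2=1$; the second is a line if $\kappa_2=0$. One turn of the first circle is a period of length at most $2\sqrt2\,\pi$. Every non-zero period of length less than $4\pi$ is a single turn of one of the circles.

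\paragraph{Step 2: the loop of least area.}
Put $Y(p,q)=X(p)-X(q)$, and let $T_q$ be the tangent plane of $X$ at $q$. Let $\mathcal Z\subset\C\times\C$ be the set of pairs with
\[
Y\perp T_q,\qquad|Y|\le e^{u(q)},\qquad|p-q|\le3\pi,\qquad\beta(p)-\beta(q)\ge\pi .
\]
With $\omega(a,b)=\<ia,b\>$, define
\[
\mathcal A(p,q)=\frac12\int_q^p\omega(X-X(q),dX).
\]
The integral does not depend on the path, and $d\mathcal A=\frac12\omega(Y,dX(p)+dX(q))$.

In a local model both circles have diameter at least $2$, so the first two conditions force $Y=0$. The last two then say that $p-q$ is one positive turn of one circle. By Step 1, on $\mathcal Z$ we have
\begin{gather*}
Y=o(1)e^{u(q)},\qquad dX(p)-dX(q)=o(1)e^{u(q)},\qquad\beta(p)-\beta(q)=2\pi+o(1),\\
\mathcal A(p,q)=e^{2u(q)}\bigl(|p-q|^2/4\pi+o(1)\bigr).
\end{gather*}
Step 1 and the implicit function theorem, applied to the equation $Y\perp T_q$, also show that for each $q$ there is a pair $(p,q)\in\mathcal Z$ with $|p-q|\le2\sqrt2\,\pi+o(1)$.

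The set $\mathcal Z$ is compact modulo $\Gamma$, so $\mathcal A$ attains its minimum on it at some $(p,q)$. Comparing with pairs having the same $q$ gives $|p-q|\le2\sqrt2\,\pi+o(1)$. For small $\varepsilon_0$, the three inequalities defining $\mathcal Z$ are therefore strict at $(p,q)$. Near this pair $\mathcal Z$ is a graph $p=p(q)$, whose derivative is $\mathrm{Id}+o(1)$.

The equation $d\mathcal A=0$ on this graph says that $iY$ is orthogonal to a plane which is $o(1)$-close to $T_q$. But $iY\in T_q$, since $Y\perp T_q$ and $T_q$ is Lagrangian. Hence $Y=0$.

\paragraph{Step 3: conclusion.}
As $X$ is embedded, $h=p-q$ belongs to $\Gamma$. Then $\beta(p)-\beta(q)=2\pi$ exactly, that is, $\<\gamma_0,h\>=\frac12$. For $\gamma\in S$ we get $\<\gamma,h\>\in\frac12+\Z$ and $|\<\gamma,h\>|\le|h|/4\pi<1$. So $S$ lies on the two lines $\<\gamma,h\>=\pm\frac12$, and has at most four points. Hence $r=1$.\bbox

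\begin{remark}\em
An embedded torus other than a product of circles, if one exists, has rank at least three and energy at least $10\pi^2$. The proof of Theorem~\ref{thm:two} does not extend to that case as it stands. The phases $\varphi_j$ can no longer be chosen independently, and the points $\theta_h$ no longer fill a hyperplane.
\end{remark}

\end{document}
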